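\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[headings]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[A short proof of the power tail for directed polymers]
{A short proof of the power tail of the partition function
for directed polymers in weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junk and Lacoin proved that, for the directed polymer in weak disorder, the
limiting partition function and the suprema of the point-to-line and
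point-to-point partition functions all have tails of order $u^{-p^*(\beta)}$.
We give a short, self-contained proof under the same assumptions. It rests on
one inequality: the running maximum of the partition function up to a stopping
time is controlled in $L^q$ by the largest point-to-point partition function
seen strictly before that time. This inequality takes the place of both the
overshoot estimate and the localization argument of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer is a random walk on $\Z^d$ whose law is reweighted by an
i.i.d.\ space-time environment. Its normalized partition function $W_n$ is a
positive martingale, and one speaks of \textit{weak disorder} when the limit
$W_\infty$ is positive. For the simple random walk in dimension $d\ge3$ this
happens at high temperature \cite{IS88,B89}, and the polymer is then diffusive
\cite{CY06}. The survey \cite{Zy24} describes the model and its phase
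transition.

\medskip

Much of what is known about weak disorder beyond the reach of second moment
computations is expressed through the exponent $p^*$ at which $(W_n)$ stops
being bounded in $L^p$. Junk and Lacoin \cite{JL24} showed that
$\P(W_\infty>u)$ lies between two constant multiples of $u^{-p^*}$, and that the
same holds for the suprema of the point-to-line and point-to-point partition
functions. This result is one of the inputs to their recent study of the
near-critical regime \cite{JL26b}.

\medskip

There are two obstacles to proving it. First, when the environment is unbounded,
$W_n$ may jump far above a high level at the moment it crosses it. Second, a
large value of $W_n$ could be spread over many endpoints, none of which carries
much weight. In \cite{JL24} each obstacle is overcome by its own multi-step
argument.

\medskip

The purpose of this note is to show that one martingale inequality,
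Proposition~\ref{key}, removes both. Its proof takes about a page. The upper
bound on the tails then comes from Markov's inequality and the lower bound from
the Cauchy--Schwarz inequality. We use textbook facts on martingales and on sums
of independent variables, and no earlier result on directed polymers.

\section{Model and results}

\subsection{Definitions and basic identities}

Let $(X_n)_{n\ge0}$ be a random walk on $\Z^d$ with i.i.d.\ increments and
$X_0=0$, with law $P$ and expectation $E$. The main example is the simple random
walk, but the step distribution is arbitrary. Let
$(\omega_{n,x})_{n\ge1,x\in\Z^d}$ be i.i.d.\ real random variables, with law
$\P$ and expectation $\E$, such that
\begin{equation}\label{moments}
 \lambda(\beta)\coloneqq\log\E[e^{\beta\omega_{1,0}}]<\infty
 \qquad\text{for all }\beta\ge0 .
\end{equation}
We fix $\beta$, drop it from most of the notation, and set
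$\xi_{n,x}\coloneqq e^{\beta\omega_{n,x}-\lambda(\beta)}$. These weights are
positive, with mean one and moments of all orders. We assume that their variance
$\sigma^2$ is positive, since otherwise $W_n\equiv1$ and there is no tail to
study. The point-to-point and point-to-line partition functions are
\[
 \hat W_n(x)\coloneqq E\Big[\prod_{k=1}^n\xi_{k,X_k}\,\ind_{\{X_n=x\}}\Big]
 \qquad\text{and}\qquad W_n\coloneqq\sum_{x\in\Z^d}\hat W_n(x).
\]
For $0\le n\le\infty$ we denote their running suprema by
\[
 \hat W^*_n\coloneqq\sup_{0\le k<n+1}\ \max_{x\in\Z^d}\hat W_k(x)
 \qquad\text{and}\qquad W^*_n\coloneqq\sup_{0\le k<n+1}W_k ,
\]
so that $1\le\hat W^*_n\le W^*_n$. The process $(W_n)$ is a positive martingale
for $\cF_n\coloneqq\sigma(\omega_{k,x}\colon k\le n,\,x\in\Z^d)$, and
$\E[W_n^r]\le\E[\xi_{1,0}^r]^n<\infty$ for $r\ge1$ by Jensen's inequality.
\textit{Weak disorder} means that its limit $W_\infty$ is almost surely
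positive. The critical exponent, introduced in \cite{J22b}, is
\[
 p^*=p^*(\beta)\coloneqq
 \inf\Big\{r>0\ \colon\ \sup_{n\ge0}\E[W_n^r]=\infty\Big\}\in[1,\infty].
\]

Write $\theta_{n,x}F$ for a functional $F$ evaluated in the shifted environment
$(\omega_{n+k,x+y})_{k\ge1,y\in\Z^d}$. It has the law of $F$ and is independent
of $\cF_n$. The Markov property of the walk gives
\begin{equation}\label{markov}
 W_{n+k}=\sum_{x\in\Z^d}\hat W_n(x)\,\theta_{n,x}W_k .
\end{equation}
It is well known \cite{CY06} that \textit{in weak disorder, $W_n\to W_\infty$ in
$L^1$ and \eqref{markov} also holds for $k=\infty$}. We recall the reason. By
Fatou's lemma, \eqref{markov} holds for $k=\infty$ with ``$\ge$'' in place of
``$=$''. Hence $W_n\le\E[W_\infty\mid\cF_n]/\E[W_\infty]$, and $(W_n)$ is
uniformly integrable. Both sides of the inequality therefore have mean one, so
they are almost surely equal.

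\subsection{The power tail}

We prove the following result. It is \cite[Theorem~2.1]{JL24}, including its
extension to general walks in \cite[Proposition~2.19]{JL24}.

\begin{theorem}[Junk and Lacoin]\label{main}
Assume weak disorder. Then $p^*<\infty$, and there is $C>1$ such that, for every
$u\ge1$, each of the three probabilities
\[
 \P(W^*_\infty>u),\qquad\P(\hat W^*_\infty>u),\qquad\P(W_\infty>u)
\]
lies between $C^{-1}u^{-p^*}$ and $Cu^{-p^*}$.
\end{theorem}

\subsection{A moment inequality at stopping times}

The new ingredient is a converse, in $L^q$, to the trivial bound
$\hat W^*_n\le W^*_n$.

\begin{proposition}\label{key}
Assume weak disorder and let $q\ge2$. There is $C_q<\infty$ such that, for every
stopping time $T$ with values in $\{1,2,\dots\}\cup\{\infty\}$,
\begin{equation}\label{keyeq}
 \E\big[(W^*_T)^q\big]\le C_q\,\E\big[(\hat W^*_{T-1})^q\big].
\end{equation}
\end{proposition}

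The right-hand side of \eqref{keyeq} involves only the weight of a single
endpoint, which expresses localization. It also stops at time $T-1$, which
controls the last jump. Note that $q$ is allowed to exceed $p^*$; we shall take
$q=2p^*$.

\subsection{Relation with earlier proofs}

The lower bound for $W^*_\infty$ was first obtained in \cite{J22b}, for
$p^*\le2$ and an environment bounded from above. The proof of the full theorem
in \cite{JL24} starts with an overshoot estimate (Proposition~2.3 there), based
on a truncated Chernoff bound and on forcing large weights along a path. Endpoint
localization at the hitting time of a level is then proved for a set of good
levels, and this set is shown to have bounded gaps on the logarithmic scale
(Propositions~4.3 and~4.5, Lemmas~4.7 and~4.8). That step uses the theorem of
\cite{J22a} that $W^*_\infty$ is integrable. A further uniform integrability
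argument (Lemma~4.2) passes from $W^*_\infty$ to $W_\infty$. The most recent
treatment we know of, \cite[Appendix~B]{JL26b}, follows the same scheme and
tracks the dependence of the constants on $\beta$, which we do not do.

None of these statements is used below, but we keep three ideas from their
proofs. Restarting the polymer from a heavy site (Lemma~\ref{onesite}) is the
idea behind \cite[Lemma~4.1]{JL24}. The argument for Lemma~\ref{allsites} is
that of \cite[Corollary~2.6]{JL24}, and goes back to \cite{J22a,J22b}. Cutting
the future after a fixed number of steps, in the proof of \eqref{future}, is
done in \cite[Lemma~4.8]{JL24}. Other comparisons between the total mass and the
heaviest endpoint appear in \cite{JL26a}, in strong disorder, and in
\cite[Lemma~3.8]{JL26b}, below the critical point.

The integration over levels in Section~\ref{sec:levels} is Garsia's classical
argument \cite{G73}, a martingale counterpart of the sharp function inequality
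of Fefferman and Stein \cite{FS72}. Bounding a stopped martingale by a quantity
known one step earlier is in the spirit of Burkholder and Gundy \cite{BG70}.

\subsection{Organization and notation}

Proposition~\ref{key} is proved in Section~\ref{sec:key} and Theorem~\ref{main}
in Section~\ref{sec:main}. Weak disorder is assumed from now on. Constants may
depend on $\beta$ and on the laws of $\omega$ and $X$. We write $\|\cdot\|_q$
for the norm of $L^q(\P)$ and $y_+\coloneqq\max(y,0)$. We use the
Marcinkiewicz--Zygmund inequality \cite[Section~10.3]{CT97}, combined with
Minkowski's, in the following form: for $r\ge2$ there is $B_r<\infty$ such that
\begin{equation}\label{MZ}
 \Big\|\sum_iU_i\Big\|_r^2\le B_r\sum_i\|U_i\|_r^2
\end{equation}
for every almost surely convergent series of independent centered variables
$U_i$.

\section{Proof of Proposition~\ref{key}}\label{sec:key}

\subsection{Two conditional estimates}

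Set $Df(x)\coloneqq E[f(x-X_1)]$ for $f\colon\Z^d\to[0,\infty)$. Since $Df$ is
an average of translates of $f$, the operator $D$ preserves total mass and
increases neither the $\ell^2$ nor the $\ell^\infty$ norm. We have
\begin{equation}\label{onestep}
 \hat W_{n+1}(x)=\xi_{n+1,x}\,D\hat W_n(x)\qquad\text{and}\qquad
 W_{n+1}-W_n=\sum_{x\in\Z^d}D\hat W_n(x)\,(\xi_{n+1,x}-1).
\end{equation}
Given $\cF_n$, the increment $W_{n+1}-W_n$ thus has variance $\sigma^2s_n^2$,
where $s_n>0$ is defined by
\begin{equation}\label{defs}
 s_n^2\coloneqq\sum_{x\in\Z^d}\big(D\hat W_n(x)\big)^2\le W_n\hat W^*_n .
\end{equation}
Up to small errors, $s_n$ controls both the whole future fluctuation of the
martingale and its next jump.

\begin{lemma}\label{twobounds}
Given $q\ge2$ and $\eps>0$, there is $K<\infty$ such that for all $n\ge0$,
\begin{align}
 \E\big[\,|W_\infty-W_n|\ \big|\ \cF_n\big]&\le\eps W_n+Ks_n,\label{future}\\
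 \E\big[(W_{n+1}-W_n-Ks_n)_+^q\ \big|\ \cF_n\big]
 &\le\eps^q\,\E\big[W_{n+1}^q-W_n^q\ \big|\ \cF_n\big].\label{jump}
\end{align}
\end{lemma}

\begin{proof}
We show that each bound holds for all large $K$. Choose $m$ such that
$\E[|W_\infty-W_m|]\le\eps$. Using \eqref{markov} with $k=\infty$ and with $k=m$
gives
\[
 \E\big[\,|W_\infty-W_{n+m}|\ \big|\ \cF_n\big]\le\eps W_n .
\]
Since $s_{k+1}^2\le\sum_x\hat W_{k+1}(x)^2$, the first identity in
\eqref{onestep} gives $\E[s_{k+1}^2\mid\cF_k]\le(1+\sigma^2)s_k^2$. By
orthogonality of martingale increments,
\[
 \E\big[(W_{n+m}-W_n)^2\ \big|\ \cF_n\big]
 =\sigma^2\sum_{k=n}^{n+m-1}\E[s_k^2\mid\cF_n]\le(1+\sigma^2)^ms_n^2 .
\]
Hence \eqref{future} holds whenever $K\ge(1+\sigma^2)^{m/2}$.

For \eqref{jump}, use $(y-b)_+\le y^2/b$ with $b=Ks_n$, and then apply
\eqref{MZ}, conditionally on $\cF_n$, to the sum in \eqref{onestep}. The
left-hand side of \eqref{jump} is at most
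\[
 (Ks_n)^{-q}\,\E\big[\,|W_{n+1}-W_n|^{2q}\ \big|\ \cF_n\big]\le(As_n/K)^q,
 \qquad\text{where }A\coloneqq B_{2q}\|\xi_{1,0}-1\|_{2q}^2 .
\]
For the right-hand side, Jensen's inequality and $q\ge2$ give
\[
 \E[W_{n+1}^q\mid\cF_n]\ge\big(W_n^2+\sigma^2s_n^2\big)^{q/2}
 \ge W_n^q+(\sigma s_n)^q .
\]
Hence \eqref{jump} holds whenever $K\ge A/(\eps\sigma)$.
\end{proof}

\subsection{Integrating over levels}\label{sec:levels}

By monotone convergence it is enough to prove \eqref{keyeq} for bounded $T$, in
which case $\|W^*_T\|_q<\infty$. Take $\eps\coloneqq(q2^{q+2})^{-1}$, let $K$ be
given by Lemma~\ref{twobounds}, and set
\[
 S\coloneqq\max_{0\le n<T}s_n,\qquad
 J\coloneqq\max_{0\le n<T}(W_{n+1}-W_n-Ks_n)_+,\qquad
 Y\coloneqq1+J+2KS+\eps W^*_T .
\]
Bound $J^q$ by the corresponding sum over $n$. As $\{n<T\}\in\cF_n$, we can
apply \eqref{jump} to each term, and the result telescopes:
\[
 \E[J^q]\le\eps^q\,\E\Big[\sum_{0\le n<T}(W_{n+1}^q-W_n^q)\Big]
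 \le\eps^q\,\E[W_T^q].
\]
Both $1$ and $S$ are at most $(W^*_T\hat W^*_{T-1})^{1/2}$, the latter by
\eqref{defs}. With the Cauchy--Schwarz inequality we obtain
\begin{equation}\label{normY}
 \|Y\|_q\le2\eps\|W^*_T\|_q
 +(2K+1)\,\|W^*_T\|_q^{1/2}\,\|\hat W^*_{T-1}\|_q^{1/2}.
\end{equation}

Next we claim that for every $t>0$,
\begin{equation}\label{level}
 \E[(W_T-t)_+]\le\E\big[Y\ind_{\{W^*_T>t\}}\big].
\end{equation}
Let $\rho\coloneqq\inf\{n\ge0\colon W_n>t\}$. Then
$\{\rho\le T\}=\{W^*_T>t\}$ and
\begin{equation}\label{split}
 (W_T-t)_+\le(W_\rho-t)\ind_{\{\rho\le T\}}
 +\sum_{n\ge0}|W_T-W_n|\ind_{\{\rho=n<T\}} .
\end{equation}
If $\rho=0$ then $W_\rho-t\le1$, and if $1\le\rho\le T$ then
$W_\rho-t\le W_\rho-W_{\rho-1}\le J+KS$. So the first term on the right of
\eqref{split} is at most $(1+J+KS)\ind_{\{\rho\le T\}}$. For the sum, note that
$W_T=\E[W_\infty\mid\cF_T]$ and that $\{\rho=n<T\}$ belongs to both $\cF_T$ and
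$\cF_n$. Jensen's inequality and then \eqref{future} give
\[
 \E\big[|W_T-W_n|\ind_{\{\rho=n<T\}}\big]
 \le\E\big[|W_\infty-W_n|\ind_{\{\rho=n<T\}}\big]
 \le\E\big[(\eps W^*_T+KS)\ind_{\{\rho=n<T\}}\big].
\]
Summing over $n$ proves \eqref{level}.

Multiply \eqref{level} by $q(q-1)t^{q-2}$ and integrate over $t>0$. This gives
the middle inequality in
\[
 2^{-q}\|W^*_T\|_q^q\le\E[W_T^q]\le q\,\E\big[Y(W^*_T)^{q-1}\big]
 \le q\,\|Y\|_q\,\|W^*_T\|_q^{q-1},
\]
and the other two are those of Doob and H\"older. Thus
$\|W^*_T\|_q\le q2^q\|Y\|_q$. By \eqref{normY} and the choice of $\eps$,
\[
 \|W^*_T\|_q\le\tfrac12\|W^*_T\|_q
 +q2^q(2K+1)\,\|W^*_T\|_q^{1/2}\,\|\hat W^*_{T-1}\|_q^{1/2}.
\]
Rearranging gives \eqref{keyeq} with $C_q=\big(q2^{q+1}(2K+1)\big)^{2q}$.\qed

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\subsection{Reduction to two lemmas}

Write $p\coloneqq p^*$ and $\zeta(u)\coloneqq\P(\hat W^*_\infty>u)$. The
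exponent $p$ enters through two consequences of \eqref{markov}, proved in the
next two subsections. The first comes from keeping one term of the sum.

\begin{lemma}\label{onesite}
We have $p<\infty$, and for all $u\ge1$,
\begin{equation}\label{onesiteeq}
 \zeta(u)\le u^{-p}\qquad\text{and}\qquad
 \P(W_\infty>u)\ge\P(W_\infty\ge1)\,\zeta(u).
\end{equation}
\end{lemma}

\noindent The second comes from applying Jensen's inequality to the whole sum.

\begin{lemma}\label{allsites}
If $T$ is a stopping time such that $\E[(W^*_T)^q]<\infty$ for some $q>p$, then
\[
 \E\big[W_T^p\ind_{\{T<\infty\}}\big]\ge1 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Given $u\ge1$, consider the stopping time
\begin{equation}\label{deftau}
 \tau\coloneqq\inf\Big\{n\ge1\ \colon\ \max_{x\in\Z^d}\hat W_n(x)>u\Big\}.
\end{equation}
It satisfies $\P(\tau<\infty)=\zeta(u)$ and
$\hat W^*_{\tau-1}\le\min(u,\hat W^*_\infty)$. We apply Proposition~\ref{key}
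with $q=2p\ge2$, together with the bound $\zeta(v)\le v^{-p}$, which is trivial
for $v<1$. With $L\coloneqq2C_{2p}$ this gives
\begin{equation}\label{stopped}
 \E\big[(W^*_\tau)^{2p}\big]\le C_{2p}\int_0^u2p\,v^{2p-1}\zeta(v)\,\dd v
 \le Lu^p .
\end{equation}

The events $\{W^*_\infty>u\}$ and $\{W^*_\tau>u\}$ coincide, because both occur
when $\tau<\infty$. By \eqref{stopped} and Markov's inequality,
\begin{equation}\label{upper}
 \P(W^*_\infty>u)\le Lu^{-p}.
\end{equation}
By \eqref{stopped} again, Lemma~\ref{allsites} applies to $\tau$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
 1\le\E\big[W_\tau^p\ind_{\{\tau<\infty\}}\big]^2\le Lu^p\,\zeta(u).
\end{equation}
Since $W_\infty$ and $\hat W^*_\infty$ are at most $W^*_\infty$, all three upper
bounds follow from \eqref{upper}, and \eqref{lower} gives the lower bounds for
$\hat W^*_\infty$ and $W^*_\infty$. The lower bound for $W_\infty$ follows from
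\eqref{lower} and \eqref{onesiteeq}, where $\P(W_\infty\ge1)>0$ because
$\E[W_\infty]=1$.
\end{proof}

\subsection{Proof of Lemma~\ref{onesite}}

Let $\tau$ be as in \eqref{deftau}. On $\{\tau<\infty\}$, let $Z$ be the first
site, in a fixed enumeration of $\Z^d$, with $\hat W_\tau(Z)>u$, and set
$W'\coloneqq\theta_{\tau,Z}W_\infty$. Since $\{\tau=n,\,Z=x\}\in\cF_n$, the law
of $W'$ given $\{\tau<\infty\}$ is that of $W_\infty$. By \eqref{markov} we have
$W_\infty>uW'$ almost surely on $\{\tau<\infty\}$. This proves the second
inequality in \eqref{onesiteeq}, and it also gives
\[
 \E[W_\infty^r]\ge u^r\zeta(u)\,\E[W_\infty^r]\qquad\text{for all }r>0 .
\]
For $r<p$ the expectation is positive, and finite by Fatou's lemma, so
$\zeta(u)\le u^{-r}$. Letting $r\uparrow p$ proves the first inequality.

To conclude that $p<\infty$, it remains to check that $\zeta(2)>0$. As
$\sigma>0$, there is $a>1$ with $\P(\xi_{1,0}>a)>0$. Choose an integer $R$ such
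that $b\coloneqq aP(|X_1|_\infty\le R)>1$. For any $n$, with positive
probability, $\xi_{k,x}>a$ for all $k\le n$ and $|x|_\infty\le nR$. On this
event $\sum_{|x|_\infty\le nR}\hat W_n(x)\ge b^n$, so that
$\hat W^*_\infty\ge b^n(2nR+1)^{-d}$. This exceeds $2$ when $n$ is large.\qed

\subsection{Proof of Lemma~\ref{allsites}}

Let $r\in(p,q)$, so that $r>1$ and $\E[W_n^r]$ is nondecreasing in $n$. For
$k\le n$, \eqref{markov} and Jensen's inequality for the probability measure
$\hat W_k(\cdot)/W_k$ give
\[
 \E[W_n^r\mid\cF_k]\le W_k^r\,\E[W_{n-k}^r]\le W_k^r\,\E[W_n^r].
\]
We use this on $\{T=k\}$ for each $k\le n$, and we use $W_n\le W^*_T$ on
$\{T>n\}$. This yields
\[
 \E[W_n^r]\le\E\big[(W^*_T)^r\big]
 +\E\big[W_T^r\ind_{\{T<\infty\}}\big]\,\E[W_n^r].
\]
The moment $\E[W_n^r]$ is finite, and it tends to infinity with $n$ because
$r>p$. Dividing by it, we find that $\E[W_T^r\ind_{\{T<\infty\}}]\ge1$. Finally
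let $r\downarrow p$, using dominated convergence with the bound $(W^*_T)^q$.\qed

\begin{rem}
Two inputs of the original proof now follow from the above, in weak disorder.
Since $W_\infty$ is integrable, Theorem~\ref{main} forces $p>1$, and hence
$\E[W^*_\infty]<\infty$, as first shown in \cite{J22a}. Also, for $u>1$ and
$T\coloneqq\inf\{n\colon W_n\ge u\}$ we have
$\hat W^*_{T-1}\le\min(u,\hat W^*_\infty)$. For $q\ge2p$, the computation in
\eqref{stopped} gives $\E[(W^*_T)^q]\le2C_qu^{q-p}$, and \eqref{lower} turns
this into the overshoot bound $\E[W_T^q\mid T<\infty]\le2C_qLu^q$. The estimate
of \cite[Proposition~2.3]{JL24} also holds in strong disorder, which our
argument does not cover.
\end{rem}

\begin{rem}
Assumption \eqref{moments} can be weakened to $\E[\xi_{1,0}^{r}]<\infty$ for a
single $r>\max(2,p)$. Fix $q$ with $\max(2,p)<q<r$. In the proof of
\eqref{jump}, use $(y-b)_+^q\le|y|^rb^{q-r}$. Then \eqref{stopped} becomes
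$\E[(W^*_\tau)^q]\le\frac{q}{q-p}C_qu^{q-p}$, and H\"older's inequality replaces
Cauchy--Schwarz in \eqref{lower}. When $p\ge2$, this is an extension of the kind
anticipated in \cite[Remark~2.5]{JL24}.
\end{rem}

\end{document}
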